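\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Haus}{\mathcal{H}^{N-1}}
\newcommand{\BVw}{BV_{0,w}^{(p_i)}(\Omega)}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The anisotropic $p$-Laplacian with linear growth]{\bf A short proof of well-posedness \\ for the anisotropic $p$-Laplacian \\ with linear growth in some directions}
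\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of G\'orny's characterisation of the anisotropic $p$-Laplacian with one exponent equal to one, and of the resulting existence, uniqueness and comparison theorems, under the original assumptions. A single estimate for the Anzellotti pairing, valid up to the boundary, yields both the weak normal trace and the Gauss-Green formula. The vector field in the definition of a weak solution then comes directly from the Hahn-Banach theorem.
\end{abstract}

\maketitle

\section{Introduction}

When an energy grows linearly in the gradient, the Euler-Lagrange equation needs an interpretation. For the total variation, the expression $\frac{Du}{|Du|}$ has no meaning where $Du$ vanishes, and a minimiser may fail to attain its Dirichlet datum. The usual remedy, described in \cite{ACMBook}, is to replace this quotient with a bounded vector field $\z$. The field is tied to $u$ through the pairing $(\z,Du)$ and the weak normal trace of Anzellotti \cite{Anzellotti}.

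Here we are concerned with the operator
\begin{equation*}
\Delta_{(p_i)} u = \dv_{x_1} \bigg( \frac{D_{x_1} u}{|D_{x_1} u|} \bigg) + \sum_{i=2}^k \dv_{x_i} \big( |\nabla_{x_i} u|^{p_i-2} \nabla_{x_i} u \big), \qquad 1 < p_2 \leq \dots \leq p_k,
\end{equation*}
on a product domain $\Omega = \Omega_1 \times \Omega_2$. Anzellotti's theory does not apply to it as it stands: only the first block of $\z$ is bounded, and only the full divergence of $\z$ is known to be a function. The elliptic problem with two exponents was treated by Mercaldo, Rossi, Segura de Le\'on and Trombetti \cite{MRST} as a limit of superlinear problems; for related equations on $\R^N$, see Demengel and Dumas \cite{DD}. The general case is due to G\'orny \cite{Gor}. His main result, \cite[Theorem 4.4]{Gor}, describes the subdifferential of the energy in terms of a strongly anisotropic pairing. It leads to existence, uniqueness and comparison for the problem
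\begin{equation}\label{eq:parabolic}
\left\{ \begin{array}{ll} u_t = \Delta_{(p_i)} u \quad & \text{in } (0,T) \times \Omega; \\[3pt] u = 0 & \text{on } (0,T) \times \partial\Omega; \\[3pt] u(0) = u_0 & \text{in } \Omega \end{array} \right.
\end{equation}
with $u_0 \in L^2(\Omega)$, see \cite[Theorem 4.6]{Gor}. A parallel argument, \cite[Theorem 5.2]{Gor}, solves the problem
\begin{equation}\label{eq:elliptic}
-\Delta_{(p_i)} u = f \quad \text{in } \Omega, \qquad u = 0 \quad \text{on } \partial\Omega
\end{equation}
with $f \in L^{p_k'}(\Omega)$.

The proof in \cite{Gor} has three parts. The Gauss-Green formula is built on anisotropic versions of the Meyers-Serrin and Gagliardo theorems. The subdifferential is identified by checking Minty's range condition, using Fenchel-Rockafellar duality and $\eps$-subdifferentials along a minimising sequence. The comparison principle rests on a substitute for the co-area formula for the pairing. We know of no other proof for this operator. Duality is also the method used for energies of linear growth in \cite{GM} and of variable growth in \cite{GLM}. The latter paper, which treats integrands of the form $\varphi(x,|\nabla u|)$, computes the conjugate of the energy with the help of a density theorem for smooth functions.

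Our goal is to prove the three theorems of \cite{Gor} quoted above, together with the Gauss-Green formula, without any of these tools. We extend functions by zero and let the test functions in the definition of the pairing be nonzero on $\partial\Omega$. One convolution, with a kernel supported in an inward cone, shows that the resulting distribution is a measure dominated by the variation of the extended function in $x_1$. Its interior part is the pairing, its boundary part gives the normal trace, and the Gauss-Green formula is the computation of its total mass. Next, the energy is the sum of a seminorm and a differentiable functional. Hence a subgradient determines a linear functional dominated by the seminorm, and the Hahn-Banach theorem represents it by the missing block $\z_1$. This argument covers the parabolic and elliptic problems at once. Finally, the comparison principle follows from convexity of the integrand and does not involve the pairing.

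The ingredients have precedents. The spaces, the pairing and the notion of solution are those of \cite{Gor,MRST}, and the interior estimate for the pairing follows the idea of \cite{Anzellotti}. Pairings defined up to the boundary were used for bounded fields by Beck and Schmidt \cite{BS} and by Scheven and Schmidt \cite{SS}. Shifting a mollifier near the boundary is the classical device for domains with the segment property \cite[Chapter 3]{AF}. The description of the subdifferential of a seminorm is standard; for the total variation, see \cite{ACMBook,KS}. The criterion we use for complete accretivity is due to B\'enilan and Crandall \cite{BC}. What we add is the construction of the anisotropic normal trace from Proposition \ref{prop:measure}, and the observation that with it these elementary arguments suffice. No result of \cite{Gor} is used, and we do not reprove those auxiliary results of that paper which become unnecessary.

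Section \ref{sec:preliminaries} lists the classical facts we need. In Section \ref{sec:pairings} we prove the Gauss-Green formula. Section \ref{sec:dirichlet} contains the characterisation of the subdifferential (Theorem \ref{thm:main}) and its application to \eqref{eq:parabolic} (Theorem \ref{thm:parabolic}). Problem \eqref{eq:elliptic} is solved in Section \ref{sec:elliptic}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{BV functions and mollification}

Let $\Omega \subset \R^N$ be a bounded open set with Lipschitz boundary and outer unit normal $\nu$. We write $\overline{u}$ for the extension by zero of a function $u$ defined on $\Omega$. Every $u \in BV(\Omega)$ has a trace in $L^1(\partial\Omega)$, which depends linearly on $u$ and is also denoted by $u$. Moreover, $\overline{u} \in BV(\R^N)$ and
\begin{equation}\label{eq:trace}
D\overline{u} = Du - u \, \nu \, \Haus \mres \partial\Omega,
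\end{equation}
where $Du$ is regarded as a measure on $\R^N$ concentrated on $\Omega$; see \cite[Theorem 3.87 and Corollary 3.89]{AFP}. A function $u \in W^{1,1}(\Omega)$ belongs to $W^{1,1}_0(\Omega)$ exactly when its trace vanishes, that is, when $D\overline{u} = \overline{\nabla u}$.

By a \emph{kernel} we mean a nonnegative $\rho \in C_c^\infty(\R^N)$ with integral one. It need not be symmetric, and its support need not contain the origin. Put $\rho_\eps = \eps^{-N} \rho(\cdot/\eps)$. Convolution with $\rho_\eps$ does not increase $L^r$ norms or total variations. For $w \in L^r(\R^N)$ we have $\rho_\eps * w \to w$ as $\eps \to 0$, in norm if $r < \infty$ and weakly* if $r = \infty$. For a finite vector measure $\mu$ and $\varphi \in C_c(\R^N)$, Fubini's theorem gives
\begin{equation}\label{eq:mollify}
\int |\varphi| \, |\rho_\eps * \mu| \, dx \leq \iint |\varphi(x + \eps \xi)| \, \rho(\xi) \, d\xi \, d|\mu|(x) \longrightarrow \int |\varphi| \, d|\mu|.
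\end{equation}

\subsection{Gradient flows in Hilbert spaces}

For a proper convex functional $\mathcal{F}$ on a Banach space $V$, we write $v \in \partial\mathcal{F}(u)$, or $(u,v) \in \partial\mathcal{F}$, if $v \in V^*$ and $\mathcal{F}(w) \geq \mathcal{F}(u) + \langle v, w-u \rangle$ for all $w \in V$. We use the Brezis-Komura theorem in the following form \cite[Proposition 2.11 and Theorem 3.2]{Brezis}.

\begin{theorem}\label{thm:BK}
Let $H$ be a Hilbert space and let $\mathcal{F}: H \to [0,\infty]$ be convex, lower semicontinuous and finite on a dense set. Then $\partial\mathcal{F}$ has dense domain. For each $u_0 \in H$ there is exactly one $u \in C([0,T];H) \cap W^{1,2}_{\rm loc}(0,T;H)$ with $u(0) = u_0$ and $-u_t(t) \in \partial\mathcal{F}(u(t))$ for a.e. $t \in (0,T)$.
\end{theorem}

\subsection{The Hahn-Banach theorem}

The next lemma will produce first the normal trace and then the field $\z_1$.

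\begin{lemma}\label{lem:HB}
Let $m$ be a finite measure, $Y$ a vector space and $c \geq 0$. Suppose that $S: Y \to L^1(m;\R^d)$ and $\ell: Y \to \R$ are linear and $\ell(w) \leq c \|Sw\|_1$ for all $w \in Y$. Then there is $g \in L^\infty(m;\R^d)$ with $\|g\|_\infty \leq c$ such that $\ell(w) = \int g \cdot Sw \, dm$ for all $w \in Y$.
\end{lemma}

\begin{proof}
Applying the assumption to $\pm w$, we see that $Sw \mapsto \ell(w)$ is a well-defined functional on $S(Y)$ of norm at most $c$. Extend it to $L^1(m;\R^d)$ with the same norm and use $(L^1)^* = L^\infty$.
\end{proof}

\section{Strongly anisotropic Anzellotti pairings}\label{sec:pairings}

\subsection{Notation}

Fix $k \geq 2$ and exponents $1 = p_1 < p_2 \leq \dots \leq p_k < \infty$; a prime denotes the dual exponent. Points of $\R^N$ are written as $x = (x_1, \dots, x_k) = (x_1,y)$ with $x_i \in \R^{n_i}$. Vector fields are split in the same way, $\z = (\z_1, \dots, \z_k)$.

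As in \cite{Gor}, we assume that $\Omega = \Omega_1 \times \Omega_2$ is a bounded open set with Lipschitz boundary, where $\Omega_1 \subset \R^{n_1}$ and $\Omega_2 \subset \R^{N-n_1}$. Both factors are then Lipschitz as well. Indeed, this property is equivalent to the uniform cone condition \cite[Theorem 1.2.2.2]{Grisvard}, which passes to a factor by projecting the cones. Up to an $\Haus$-null set, $\partial\Omega$ is therefore the union of
\begin{equation*}
\Gamma := \partial\Omega_1 \times \Omega_2
\end{equation*}
and $\Omega_1 \times \partial\Omega_2$. The normal $\nu = (\nu_{x_1},\nu_y)$ satisfies $|\nu_{x_1}| = 1$ a.e. on the first set and $\nu_{x_1} = 0$ a.e. on the second.

\subsection{The anisotropic spaces}

Let $BV^{(p_i)}(\Omega)$ consist of those $u \in BV(\Omega)$ whose distributional derivatives $\nabla_{x_i} u$ lie in $L^{p_i}(\Omega;\R^{n_i})$ for $i = 2, \dots, k$. The energy space is
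\begin{equation*}
\BVw = \big\{ u \in BV^{(p_i)}(\Omega): \ u(x_1,\cdot) \in W_0^{1,1}(\Omega_2) \text{ for a.e. } x_1 \in \Omega_1 \big\}.
\end{equation*}
By Fubini's theorem, $\nabla_{x_i} u(x_1,\cdot) \in L^{p_i}(\Omega_2;\R^{n_i})$ for a.e. $x_1$ and all $i \geq 2$, so this is the space used in \cite{Gor}.

It is convenient to describe it on the whole of $\R^N$. For $w \in L^1(\R^N)$, put
\begin{equation*}
\mathcal{E}(w) = |D_{x_1} w|(\R^N) + \sum_{i=2}^k \frac{1}{p_i} \int_{\R^N} |\nabla_{x_i} w|^{p_i} \, dx,
\end{equation*}
with the value $+\infty$ unless $D_{x_1} w$ is a finite measure and $\nabla_{x_i} w \in L^{p_i}$ for $i \geq 2$. Each of the quantities $|D_{x_1} w|(\R^N)$ and $\|\nabla_{x_i} w\|_{p_i}$ is the supremum of $\int w \dv_{x_i} \xi \, dx$ over test fields $\xi$ with $\|\xi\|_{p_i'} \leq 1$, for the corresponding $i$. Hence $\mathcal{E}$ is convex and lower semicontinuous on $L^1(\R^N)$. Also, $\mathcal{E}(\rho_\eps * w) \leq \mathcal{E}(w)$ for every kernel $\rho$.

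\begin{lemma}\label{lem:extension}
A function $u \in L^1(\Omega)$ belongs to $\BVw$ if and only if $\mathcal{E}(\overline{u}) < \infty$. In this case $\nabla_{x_i} \overline{u} = \overline{\nabla_{x_i} u}$ for $i \geq 2$,
\begin{equation}\label{eq:variation}
|D_{x_1} \overline{u}| = |D_{x_1} u| + |u| \, \Haus \mres \Gamma,
\end{equation}
and
\begin{equation}\label{eq:poincare}
\|u\|_{p_k} \leq \operatorname{diam}(\Omega) \, \|\nabla_{x_k} u\|_{p_k}.
\end{equation}
\end{lemma}

\begin{proof}
Either condition implies $u \in BV^{(p_i)}(\Omega)$, so we assume this. The $x_1$-component of \eqref{eq:trace} gives \eqref{eq:variation}. The $y$-component shows that $D_y \overline{u}$ is $\overline{\nabla_y u}$ plus a singular measure. Thus $\mathcal{E}(\overline{u}) < \infty$ if and only if $D_y \overline{u} = \overline{\nabla_y u}$.

An identity $D_y w = g$ between integrable functions on a product of open sets holds if and only if it holds on almost every slice $\{x_1 = \text{const}\}$. (Test it with $\alpha(x_1)\zeta(y)$, where $\zeta$ runs through a countable $C^1$-dense set of test functions; the converse is Fubini's theorem.) Applied on $\Omega$, this shows that $u(x_1,\cdot) \in W^{1,1}(\Omega_2)$, with gradient $\nabla_y u(x_1,\cdot)$, for a.e. $x_1$. Applied on $\R^N$, it then shows that $D_y \overline{u} = \overline{\nabla_y u}$ if and only if $u(x_1,\cdot) \in W^{1,1}_0(\Omega_2)$ for a.e. $x_1$.

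For \eqref{eq:poincare}, apply the one-dimensional Poincar\'e inequality to $\rho_\eps * \overline{u}$ on lines parallel to one of the $x_k$-axes, and let $\eps \to 0$.
\end{proof}

\subsection{The pairing and the Gauss-Green formula}

For $r \in [1,\infty]$, the admissible vector fields form the space
\begin{equation*}
X_r^{(p_i')}(\Omega) = \big\{ \z: \ \z_i \in L^{p_i'}(\Omega;\R^{n_i}) \text{ for } i = 1, \dots, k, \ \dv \z \in L^r(\Omega) \big\}.
\end{equation*}
In particular, $\z_1$ is bounded and $\z \in L^{p_k'}(\Omega;\R^N)$.

\begin{definition}\label{def:pairing}
Let $q \in [1,\infty]$, $\z \in X_{q'}^{(p_i')}(\Omega)$ and $u \in \BVw \cap L^q(\Omega)$. For $\varphi \in C_c^\infty(\R^N)$, put
\begin{equation}\label{eq:mu}
\langle \mu_u, \varphi \rangle = - \int_\Omega u \, \varphi \dv \z \, dx - \int_\Omega u \, \z \cdot \nabla\varphi \, dx - \sum_{i=2}^k \int_\Omega \varphi \, \z_i \cdot \nabla_{x_i} u \, dx.
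\end{equation}
The \emph{pairing} $(\z_1, D_{x_1} u)$ is the restriction of the distribution $\mu_u$ to $\Omega$.
\end{definition}

The second integral is finite by \eqref{eq:poincare}. On $\Omega$, this is the pairing of \cite[Definition 3.3]{Gor}. The following estimate is the key to the whole paper.

\begin{proposition}\label{prop:measure}
In the setting of Definition \ref{def:pairing}, $\mu_u$ is a finite measure on $\R^N$ and
\begin{equation}\label{eq:key}
|\mu_u| \leq \|\z_1\|_\infty \, |D_{x_1} \overline{u}| = \|\z_1\|_\infty \big( |D_{x_1} u| + |u| \, \Haus \mres \Gamma \big).
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} We claim that every point of $\R^N$ is the centre of a ball $B$ for which there is a kernel $\rho$ such that $u_\eps := \rho_\eps * \overline{u}$ satisfies
\begin{equation}\label{eq:support}
B \cap \supp u_\eps \subset \Omega \quad \text{for all small } \eps > 0.
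\end{equation}
For a point outside $\partial\Omega$, take any kernel and a ball whose closure misses $\partial\Omega$. For a point of $\partial\Omega$, choose $B$ and orthonormal coordinates $(s,t) \in \R^{N-1} \times \R$ so that $\Omega$ coincides in the doubled ball $2B$ with $\{t > h(s)\}$, where $h$ is $L$-Lipschitz. Take $\rho$ supported in the open cone $\{t > L|s|\}$. A point $(s,t) \in B \cap \supp u_\eps$ is the sum of a point $(s',t') \in \overline{\Omega}$ and a vector in $\eps \supp \rho$. For small $\eps$ we have $(s',t') \in 2B$, and so
\begin{equation*}
t > t' + L|s-s'| \geq h(s') + L|s-s'| \geq h(s).
\end{equation*}
This proves \eqref{eq:support}. The coordinates $(s,t)$ serve only to choose $\rho$; all derivatives below are taken in the original variables.

\smallskip\noindent{\bf Step 2.} Let $\varphi \in C_c^\infty(B)$, with $B$ as above. By \eqref{eq:support}, $\varphi u_\eps \in C_c^\infty(\Omega)$ for small $\eps$. Using it as a test function in the definition of $\dv \z$, we get
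\begin{equation*}
- \int_\Omega u_\eps \varphi \dv \z \, dx - \int_\Omega u_\eps \, \z \cdot \nabla\varphi \, dx - \sum_{i=2}^k \int_\Omega \varphi \, \z_i \cdot \nabla_{x_i} u_\eps \, dx = \int_\Omega \varphi \, \z_1 \cdot \nabla_{x_1} u_\eps \, dx.
\end{equation*}
By Lemma \ref{lem:extension}, $u_\eps \to \overline{u}$ in $L^{p_k}$ and $\nabla_{x_i} u_\eps \to \overline{\nabla_{x_i} u}$ in $L^{p_i}$ for $i \geq 2$. Also $u_\eps \to \overline{u}$ in $L^q$ (weakly* if $q = \infty$). So the left-hand side tends to $\langle \mu_u, \varphi \rangle$. On the right-hand side $\nabla_{x_1} u_\eps = \rho_\eps * D_{x_1} \overline{u}$, and \eqref{eq:mollify} yields
\begin{equation}\label{eq:local}
|\langle \mu_u, \varphi \rangle| \leq \|\z_1\|_\infty \int_{\R^N} |\varphi| \, d|D_{x_1} \overline{u}|.
\end{equation}

\smallskip\noindent{\bf Step 3.} Given any $\varphi \in C_c^\infty(\R^N)$, cover its support by finitely many balls from Step 1 and take a subordinate smooth partition of unity $\theta_j \geq 0$. Since $\varphi = \sum_j \theta_j \varphi$ and $|\varphi| = \sum_j |\theta_j \varphi|$, inequality \eqref{eq:local} holds for $\varphi$. The Riesz representation theorem and \eqref{eq:variation} now give \eqref{eq:key}.
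\end{proof}

\begin{theorem}[Normal trace and Gauss-Green formula]\label{thm:green}
For every $\z \in X_1^{(p_i')}(\Omega)$ there is a unique function $[\z_1,\nu_{x_1}] \in L^\infty(\Gamma)$ such that
\begin{equation}\label{eq:normaltrace}
\int_\Omega (\psi \dv \z + \z \cdot \nabla\psi) \, dx = \int_\Gamma \psi \, [\z_1,\nu_{x_1}] \, d\Haus \quad \text{for all } \psi \in C_c^\infty(\R^{n_1} \times \Omega_2).
\end{equation}
It satisfies $\|[\z_1,\nu_{x_1}]\|_\infty \leq \|\z_1\|_\infty$. If $q \in [1,\infty]$, $\z \in X_{q'}^{(p_i')}(\Omega)$ and $u \in \BVw \cap L^q(\Omega)$, then $|(\z_1,D_{x_1} u)| \leq \|\z_1\|_\infty |D_{x_1} u|$ as measures in $\Omega$, and
\begin{equation}\label{eq:green}
\int_\Omega u \dv \z \, dx + \int_\Omega (\z_1,D_{x_1} u) + \sum_{i=2}^k \int_\Omega \z_i \cdot \nabla_{x_i} u \, dx = \int_\Gamma u \, [\z_1,\nu_{x_1}] \, d\Haus.
\end{equation}
\end{theorem}

\begin{proof}
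Fix any $q$ with $\z \in X_{q'}^{(p_i')}(\Omega)$; the choice $q = \infty$ is always possible. The bound on the pairing is \eqref{eq:key} restricted to $\Omega$. Restricted to $\Gamma$, it shows that the linear functional $u \mapsto -\mu_u(\Gamma)$ on $\BVw \cap L^q(\Omega)$ is bounded by $\|\z_1\|_\infty \|u\|_{L^1(\Gamma)}$. Lemma \ref{lem:HB}, with $S$ the trace on $\Gamma$, gives $g \in L^\infty(\Gamma)$ with $\|g\|_\infty \leq \|\z_1\|_\infty$ and
\begin{equation*}
\mu_u(\Gamma) = - \int_\Gamma u \, g \, d\Haus \quad \text{for all } u \in \BVw \cap L^q(\Omega).
\end{equation*}
By \eqref{eq:key}, $\mu_u$ is concentrated on $\Omega \cup \Gamma$. Taking $\varphi = 1$ near $\overline{\Omega}$ in \eqref{eq:mu}, we find
\begin{equation*}
\mu_u(\Omega) + \mu_u(\Gamma) = - \int_\Omega u \dv \z \, dx - \sum_{i=2}^k \int_\Omega \z_i \cdot \nabla_{x_i} u \, dx,
\end{equation*}
which is \eqref{eq:green} with $g$ in place of $[\z_1,\nu_{x_1}]$.

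For $\psi \in C_c^\infty(\R^{n_1} \times \Omega_2)$, the definition of $\dv \z$ gives $(\z_1,D_{x_1} \psi) = \z_1 \cdot \nabla_{x_1} \psi$ in $\Omega$. So the choice $u = \psi$ shows that $g$ satisfies \eqref{eq:normaltrace}. This identity determines the measure $g \, \Haus \mres \Gamma$ on the open set $\R^{n_1} \times \Omega_2$, which contains $\Gamma$. Hence $g$ is unique and does not depend on $q$.
\end{proof}

By uniqueness, $[\z_1,\nu_{x_1}]$ is linear in $\z$ and equals $\z \cdot \nu$ when $\z \in C^1(\overline{\Omega};\R^N)$. It is also the normal trace of \cite[Theorem 3.11]{Gor}, whose definition contains \eqref{eq:normaltrace} as a special case.

\section{The homogeneous Dirichlet problem}\label{sec:dirichlet}

The energy associated with \eqref{eq:parabolic} is $\mathcal{F}(u) := \mathcal{E}(\overline{u})$. By Lemma \ref{lem:extension}, it is finite exactly on $\BVw$, where $\mathcal{F} = \mathcal{V} + \mathcal{P}$ with
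\begin{equation*}
\mathcal{V}(u) = \int_\Omega |D_{x_1} u| + \int_\Gamma |u| \, d\Haus, \qquad \mathcal{P}(u) = \sum_{i=2}^k \frac{1}{p_i} \int_\Omega |\nabla_{x_i} u|^{p_i} \, dx.
\end{equation*}
For $q \in (1,\infty)$, let $\mathcal{F}_q$ be the restriction of $\mathcal{F}$ to $L^q(\Omega)$. It is convex and lower semicontinuous because $\mathcal{E}$ is. The evolution problem needs only $q = 2$, but a general $q$ costs nothing and will settle the elliptic problem too.

\begin{definition}\label{def:operator}
We write $(u,v) \in \mathcal{A}_q$ if $u \in \BVw \cap L^q(\Omega)$, $v \in L^{q'}(\Omega)$, and some $\z \in X_{q'}^{(p_i')}(\Omega)$ satisfies
\begin{gather}
\z_i = |\nabla_{x_i} u|^{p_i-2} \nabla_{x_i} u \quad \text{a.e. in } \Omega, \text{ for } i = 2, \dots, k; \label{eq:A1} \\
\|\z_1\|_\infty \leq 1 \quad \text{and} \quad -\dv \z = v \quad \text{in } \Omega; \label{eq:A2} \\
(\z_1,D_{x_1} u) = |D_{x_1} u| \quad \text{as measures in } \Omega; \label{eq:A3} \\
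[\z_1,\nu_{x_1}] \in \sign(-u) \quad \Haus\text{-a.e. on } \Gamma. \label{eq:A4}
\end{gather}
Here $\sign(0) = [-1,1]$.
\end{definition}

Thus $\mathcal{A}_2$ is the operator $\mathcal{A}$ of \cite[Definition 4.1]{Gor}. We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $q \in (1,\infty)$ we have $\mathcal{A}_q = \partial\mathcal{F}_q$. The domain of $\mathcal{A}_2$ is dense in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
Both operators have their domains in $Y := \BVw \cap L^q(\Omega)$. Fix $u \in Y$ and $v \in L^{q'}(\Omega)$, and define $\z_i \in L^{p_i'}(\Omega;\R^{n_i})$ for $i \geq 2$ by \eqref{eq:A1}. On $Y$, the functional $\mathcal{V}$ is a seminorm, while $\mathcal{P}$ is convex and has the directional derivative $\sum_{i=2}^k \int_\Omega \z_i \cdot \nabla_{x_i} w \, dx$ at $u$ in the direction $w$. Put
\begin{equation*}
\ell(w) = \int_\Omega v \, w \, dx - \sum_{i=2}^k \int_\Omega \z_i \cdot \nabla_{x_i} w \, dx, \qquad w \in Y.
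\end{equation*}

\smallskip\noindent{\bf Step 1.} We show that $v \in \partial\mathcal{F}_q(u)$ if and only if
\begin{equation}\label{eq:support-functional}
\ell \leq \mathcal{V} \text{ on } Y \qquad \text{and} \qquad \ell(u) = \mathcal{V}(u).
\end{equation}
If $v \in \partial\mathcal{F}_q(u)$, then for $w \in Y$ and $t \in (0,1)$
\begin{equation*}
\int_\Omega v \, w \, dx - \frac{\mathcal{P}(u+tw) - \mathcal{P}(u)}{t} \leq \frac{\mathcal{V}(u+tw) - \mathcal{V}(u)}{t}.
\end{equation*}
The left-hand side tends to $\ell(w)$ as $t \to 0$. The right-hand side is at most $\mathcal{V}(w)$, and it equals $-\mathcal{V}(u)$ when $w = -u$. This gives \eqref{eq:support-functional}. Conversely, \eqref{eq:support-functional} and the convexity of $\mathcal{P}$ imply that for $w \in Y$
\begin{equation*}
\mathcal{F}(w) - \mathcal{F}(u) \geq \ell(w-u) + \sum_{i=2}^k \int_\Omega \z_i \cdot \nabla_{x_i} (w-u) \, dx = \int_\Omega v \, (w-u) \, dx.
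\end{equation*}

\smallskip\noindent{\bf Step 2.} We show that $\ell \leq \mathcal{V}$ on $Y$ if and only if there is $\z_1$ satisfying \eqref{eq:A2}. If $\ell \leq \mathcal{V}$, then $\ell(w) \leq \|\nabla_{x_1} w\|_1$ for $w \in C_c^\infty(\Omega)$. Lemma \ref{lem:HB}, with $S = \nabla_{x_1}$, gives $\z_1$ with $\|\z_1\|_\infty \leq 1$ and $\ell(w) = \int_\Omega \z_1 \cdot \nabla_{x_1} w \, dx$ for these $w$. The last identity says that $-\dv \z = v$.

Conversely, if \eqref{eq:A2} holds, then $\z \in X_{q'}^{(p_i')}(\Omega)$, and \eqref{eq:green} gives for all $w \in Y$
\begin{equation}\label{eq:defect}
\mathcal{V}(w) - \ell(w) = \int_\Omega \big( |D_{x_1} w| - (\z_1,D_{x_1} w) \big) + \int_\Gamma \big( |w| + w \, [\z_1,\nu_{x_1}] \big) \, d\Haus.
\end{equation}
By the bounds in Theorem \ref{thm:green}, the first term is the mass of a nonnegative measure and the second is the integral of a nonnegative function. Hence $\ell \leq \mathcal{V}$.

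\smallskip\noindent{\bf Step 3.} For any $\z_1$ satisfying \eqref{eq:A2}, take $w = u$ in \eqref{eq:defect}. We have $\ell(u) = \mathcal{V}(u)$ exactly when that measure and that function both vanish, that is, when \eqref{eq:A3} and \eqref{eq:A4} hold. So \eqref{eq:support-functional} is equivalent to $(u,v) \in \mathcal{A}_q$, and $\mathcal{A}_q = \partial\mathcal{F}_q$. Since $\mathcal{F}_2$ is finite on $C_c^\infty(\Omega)$, the density of the domain follows from Theorem \ref{thm:BK}.
\end{proof}

The next lemma is the criterion of \cite{BC} applied to $\mathcal{F}$; we include the short argument in full.

\begin{lemma}\label{lem:accretive}
The operator $\mathcal{A}_2$ is completely accretive. More precisely, if $(u_1,v_1)$ and $(u_2,v_2)$ belong to $\mathcal{A}_2$, and $\beta \in C^1(\R)$ satisfies $\beta(0) = 0$ and $0 \leq \beta' \leq 1$, then
\begin{equation*}
\int_\Omega \beta(u_1-u_2) \, (v_1-v_2) \, dx \geq 0.
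\end{equation*}
\end{lemma}

\begin{proof}
Put $h = \beta(u_1-u_2)$. Fix a kernel $\rho$, and let $a_\eps = \rho_\eps * \overline{u_1}$, $b_\eps = \rho_\eps * \overline{u_2}$ and $h_\eps = \beta(a_\eps - b_\eps)$. With $\lambda = \beta'(a_\eps - b_\eps) \in [0,1]$,
\begin{equation*}
\nabla(a_\eps - h_\eps) = (1-\lambda) \nabla a_\eps + \lambda \nabla b_\eps, \qquad \nabla(b_\eps + h_\eps) = \lambda \nabla a_\eps + (1-\lambda) \nabla b_\eps.
\end{equation*}
On $C_c^1(\R^N)$, the functional $\mathcal{E}$ is the integral of a convex function of the gradient. Therefore
\begin{equation*}
\mathcal{E}(a_\eps - h_\eps) + \mathcal{E}(b_\eps + h_\eps) \leq \mathcal{E}(a_\eps) + \mathcal{E}(b_\eps) \leq \mathcal{F}(u_1) + \mathcal{F}(u_2).
\end{equation*}
As $\beta$ is Lipschitz and $\beta(0) = 0$, we have $h_\eps \to \overline{h}$ in $L^1(\R^N)$. Lower semicontinuity of $\mathcal{E}$ and the inclusions $v_j \in \partial\mathcal{F}_2(u_j)$ give
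\begin{equation*}
0 \geq \mathcal{F}(u_1-h) - \mathcal{F}(u_1) + \mathcal{F}(u_2+h) - \mathcal{F}(u_2) \geq - \int_\Omega h \, (v_1-v_2) \, dx. \qedhere
\end{equation*}
\end{proof}

\begin{definition}
A \emph{weak solution} of \eqref{eq:parabolic} is a function
\begin{equation*}
u \in C([0,T];L^2(\Omega)) \cap W^{1,2}_{\rm loc}(0,T;L^2(\Omega))
\end{equation*}
such that $u(0) = u_0$ and $(u(t), -u_t(t)) \in \mathcal{A}_2$ for a.e. $t \in (0,T)$.
\end{definition}

\begin{theorem}\label{thm:parabolic}
Problem \eqref{eq:parabolic} has exactly one weak solution for each $u_0 \in L^2(\Omega)$. If $u_1$ and $u_2$ are the weak solutions with initial data $u_{1,0}, u_{2,0} \in L^2(\Omega)$, then for all $r \in [1,\infty]$ and $t \in [0,T]$
\begin{equation}\label{eq:comparison}
\|(u_1(t) - u_2(t))^+\|_r \leq \|(u_{1,0} - u_{2,0})^+\|_r.
\end{equation}
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Theorems \ref{thm:BK} and \ref{thm:main}. For \eqref{eq:comparison}, put $w = u_1-u_2$. Let $\beta \in C^1(\R)$ be nondecreasing with bounded derivative and $\beta(0) = 0$, and let $j(s) = \int_0^s \beta$. The function $t \mapsto \int_\Omega j(w(t)) \, dx$ is continuous on $[0,T]$ and locally absolutely continuous in $(0,T)$. Its derivative $\int_\Omega \beta(w) \, w_t \, dx$ is nonpositive by Lemma \ref{lem:accretive}, applied to a positive multiple of $\beta$. Hence
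\begin{equation*}
\int_\Omega j(w(t)) \, dx \leq \int_\Omega j(w(0)) \, dx.
\end{equation*}
For $r < \infty$, let $\beta_n$ be the convolution of the bounded nondecreasing function $r \min(s^+,n)^{r-1} \chi_{\{s>0\}}$ with a one-dimensional kernel supported in $(0,1/n)$. Each $\beta_n$ is admissible. The primitives satisfy $0 \leq j_n(s) \leq (s^+)^r$ and $j_n(s) \to (s^+)^r$, so Fatou's lemma gives \eqref{eq:comparison}. The case $r = \infty$ follows by letting $r \to \infty$.
\end{proof}

\section{The elliptic problem}\label{sec:elliptic}

Let $f \in L^{p_k'}(\Omega)$. As in \cite[Definition 5.1]{Gor}, a \emph{weak solution} of \eqref{eq:elliptic} is a function $u \in \BVw$ for which \eqref{eq:A1}--\eqref{eq:A4} hold with $v = f$ and some $\z \in X_{p_k'}^{(p_i')}(\Omega)$. By \eqref{eq:poincare}, this means that $(u,f) \in \mathcal{A}_{p_k}$.

\begin{theorem}\label{thm:elliptic}
For every $f \in L^{p_k'}(\Omega)$, problem \eqref{eq:elliptic} has exactly one weak solution. It is the minimiser of $\mathcal{J}(u) = \mathcal{F}(u) - \int_\Omega f u \, dx$ in $L^{p_k}(\Omega)$.
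\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} with $q = p_k$, the weak solutions are precisely the minimisers of $\mathcal{J}$. This functional is proper, convex and lower semicontinuous on the reflexive space $L^{p_k}(\Omega)$. By \eqref{eq:poincare}, $\mathcal{J}(u) \geq c \|u\|_{p_k}^{p_k} - \|f\|_{p_k'} \|u\|_{p_k}$ for some $c > 0$, so a minimiser exists. Two minimisers have the same $\nabla_{x_k}$, because $|\cdot|^{p_k}$ is strictly convex. By \eqref{eq:poincare}, they coincide.
\end{proof}

\begin{remark}
The same proof covers the data $f \in L^{\overline{p}'}(\Omega)$ considered in \cite[Remark 5.3]{Gor}, now with $\dv \z \in L^{\overline{p}'}(\Omega)$. Here $\overline{p} = N/(\sigma-1)$ and $\sigma = \sum_{i=1}^k n_i/p_i \in (1,N)$. Indeed, Troisi's inequality \cite{Troisi} states that
\begin{equation*}
\|w\|_{\overline{p}} \leq C \prod_{i=1}^k \|\nabla_{x_i} w\|_{p_i}^{n_i/N} \quad \text{for } w \in C_c^\infty(\R^N).
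\end{equation*}
Applied to $\rho_\eps * \overline{u}$, it gives $\|u\|_{\overline{p}} \leq C \mathcal{F}(u)^{\sigma/N}$. Since $\sigma < N$, the functional $\mathcal{J}$ is coercive on $L^{\overline{p}}(\Omega)$, and we can use Theorem \ref{thm:main} with $q = \overline{p}$.
\end{remark}

\end{document}
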